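\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\mathrm{Tr}}

\numberwithin{equation}{section}

\begin{document}
\title{Two-valued planar functions on $\F_{2^n}$ and their coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhou's theorem that a mapping $f$ on $\F_{2^n}$ which takes exactly two values and vanishes at $0$ is planar precisely when it is additive. The original proof depends on a theorem of Cohen about primitive elements for $n\ge 18$, and on a computer calculation for $n<18$. The proof given here reads off one coefficient of a second difference of $f$ and counts the roots of one polynomial. It treats all $n$ at once.
\end{abstract}
\maketitle

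\section{Introduction}\label{se_introduction}

Let $G$ be an abelian group of order $q^2$ with a subgroup $N$ of order $q$. A $q$-subset $D$ of $G$ is a \emph{$(q,q,q,1)$-relative difference set} if the differences of distinct elements of $D$ are exactly the elements of $G\setminus N$, each occurring once. Such a set gives rise to a projective plane of order $q$, see Ganley and Spence \cite{GanleySpence}. For even $q$, Ganley \cite{Ganley} showed that necessarily $q=2^n$ and $G\cong\Z_4^n$.

Zhou \cite{Zhou} described the relative difference sets of the even case by mappings on a finite field. In his terminology, $f:\F_{2^n}\rightarrow\F_{2^n}$ is \emph{planar} if
$$x\mapsto f(x+a)+f(x)+ax$$
permutes $\F_{2^n}$ for every $a\in\F_{2^n}^*$. These mappings are also known as pseudo-planar or modified planar functions. For their connections with semifields and bent functions we refer to the survey \cite{PottSchmidtZhou}.

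The zero mapping is planar, and one may try to obtain new planar functions from it by \emph{switching}, that is, by adding a constant multiple of a Boolean function. Zhou proved that this produces nothing new.

\begin{theorem}[{\cite[Theorem 4.1]{Zhou}}]\label{th_main}
Let $n\ge 1$ and $\xi\in\F_{2^n}^*$. Suppose that $f:\F_{2^n}\rightarrow\F_{2^n}$ has image $\{0,\xi\}$ and that $f(0)=0$. Then the following are equivalent:
\begin{enumerate}
  \item $f$ is planar;
  \item $f(x+y)=f(x)+f(y)$ for all $x,y\in\F_{2^n}$.
\end{enumerate}
\end{theorem}

The proof in \cite{Zhou}, which is the only earlier one known to us, starts by observing that the second difference of a planar $f$ vanishes in every pair of directions $(a,\xi/a)$. It then generates further such pairs by a nonlinear recurrence, and solves this recurrence. This reduces the theorem to the assertion that $\F_{2^n}$ is spanned over $\F_2$ by $1$ and the elements $1/(1+\alpha)$ with $\alpha$ primitive. That assertion is deduced for $n\ge 18$ from a theorem of Cohen \cite{Cohen} on elements with prescribed order and traces, and it is checked with MAGMA for $n<18$.

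We keep Zhou's starting observation, including its short proof, and replace all the rest by a comparison of coefficients. Besides the additivity of squaring, we use two facts: every mapping on $\F_{2^n}$ is given by a unique polynomial of degree less than $2^n$, and a nonzero polynomial over a field has no more roots than its degree.

Sorting monomials by the binary weight of their exponents, as we shall do, is the standard way to handle the algebraic degree, see \cite{Carlet}. The closest use of coefficient comparison that we know is by Hou, \"Ozbudak and Zhou \cite[Section 4]{HouOzbudakZhou}, who study switchings of the field multiplication by bilinear forms through the expression $\Tr(L(x)/x)$ with $L$ linearized. The exponents $2^i-2^j$ in our last step also occur there, and for $n\ge3$ their results imply the case of Theorem \ref{th_main} in which $f$ is quadratic. None of the results cited in this introduction is needed below.

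In Section \ref{se_differences} we expand the second differences of an arbitrary mapping on $\F_{2^n}$. In Section \ref{se_proof} we prove Theorem \ref{th_main}.

\section{Representation of second differences}\label{se_differences}

Let $I:=\{0,1,\dots,n-1\}$. For $S\subseteq I$ we write
$$x^S:=\prod_{i\in S}x^{2^i},$$
where $x^\emptyset=1$. By binary expansion, the $x^S$ are just the monomials $1,x,\dots,x^{2^n-1}$. Hence every $f:\F_{2^n}\rightarrow\F_{2^n}$ has a unique expression
\begin{equation}\label{eq:f}
  f(x)=\sum_{S\subseteq I}c_S\,x^S,\qquad c_S\in\F_{2^n}.
\end{equation}
For $a,b\in\F_{2^n}$, the \emph{second difference} of $f$ in the directions $a$ and $b$ is
$$\delta_{a,b}f(x):=f(x+a+b)+f(x+a)+f(x+b)+f(x).$$

\begin{lemma}\label{le:expansion}
If $f$ is given by \eqref{eq:f}, then
\begin{equation}\label{eq:expansion}
  \delta_{a,b}f(x)=\sum_{\substack{U,V,W\\ V\neq\emptyset,\ W\neq\emptyset}}c_{U\cup V\cup W}\,x^Ua^Vb^W,
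\end{equation}
where $U,V,W$ are pairwise disjoint subsets of $I$.
\end{lemma}
\begin{proof}
Multiplying out $(x+a+b)^S=\prod_{i\in S}(x^{2^i}+a^{2^i}+b^{2^i})$, we get
$$f(x+a+b)=\sum_{U,V,W}c_{U\cup V\cup W}\,x^Ua^Vb^W,$$
summed over all pairwise disjoint $U,V,W\subseteq I$. The terms with $W=\emptyset$ add up to $f(x+a)$, those with $V=\emptyset$ to $f(x+b)$, and those with $V=W=\emptyset$ to $f(x)$. Thus a term with $V$ or $W$ empty occurs two or four times in $\delta_{a,b}f(x)$ and cancels, while every other term occurs once.
\end{proof}

\section{Additivity of two-valued planar functions}\label{se_proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
$(2)\Rightarrow(1)$: Here $f(x+a)+f(x)+ax=f(a)+ax$, which is a permutation for $a\neq0$.

$(1)\Rightarrow(2)$: Let $a\neq 0$. By planarity, $x\mapsto f(x+a)+f(x)+ax$ takes different values at $x$ and at $x+\xi/a$. The sum of these two values is $\delta_{a,\xi/a}f(x)+\xi$, so $\delta_{a,\xi/a}f(x)\neq\xi$. Since $f$ takes its values in the additive group $\{0,\xi\}$, it follows that
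\begin{equation}\label{eq:vanish}
  \delta_{a,\xi/a}f(x)=0\qquad\text{for all }x\in\F_{2^n},\ a\in\F_{2^n}^*.
\end{equation}

Write $f$ as in \eqref{eq:f}, and assume that $c_S\neq0$ for some $S$ with $\#S\ge2$. Choose such an $S$ of the largest size, take distinct $r,s\in S$, and put $U:=S\setminus\{r,s\}$.

For fixed $a\neq0$ and $b=\xi/a$, the right side of \eqref{eq:expansion} is a polynomial in $x$ of degree less than $2^n$. By \eqref{eq:vanish} all its coefficients are zero, in particular that of $x^U$. By the maximality of $\#S$, only singletons $V=\{i\}$ and $W=\{j\}$ contribute to this coefficient. Therefore
\begin{equation}\label{eq:coefficient}
  \sum_{\substack{i,j\in I\setminus U\\ i\neq j}}c_{U\cup\{i,j\}}\,\xi^{2^j}a^{2^i-2^j}=0\qquad\text{for all }a\in\F_{2^n}^*,
\end{equation}
where the sum runs over ordered pairs $(i,j)$.

The integers $2^i-2^j$ with $i\neq j$ are pairwise distinct: the sign tells which of $i,j$ is smaller, and the binary digits of $|2^i-2^j|$ equal $1$ exactly in the positions from $\min(i,j)$ to $\max(i,j)-1$. Moreover $|2^i-2^j|\le m$, where $m:=2^{n-1}-1$. Hence
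$$R(T):=\sum_{\substack{i,j\in I\setminus U\\ i\neq j}}c_{U\cup\{i,j\}}\,\xi^{2^j}\,T^{m+2^i-2^j}$$
is a polynomial of degree at most $2m=2^n-2$, in which $T^{m+2^r-2^s}$ has the coefficient $c_S\,\xi^{2^s}\neq0$. But $R$ has $2^n-1$ roots by \eqref{eq:coefficient}, a contradiction.

Thus $c_S=0$ whenever $\#S\ge2$. As $c_\emptyset=f(0)=0$, we are left with $f(x)=\sum_{i\in I}c_{\{i\}}x^{2^i}$, which is additive.
\end{proof}

\begin{remark}
The derivation of \eqref{eq:vanish} is the part taken from \cite[Lemma 4.2]{Zhou}, and it is the only place where the image of $f$ matters. The rest of the proof shows that \emph{every} $f:\F_{2^n}\rightarrow\F_{2^n}$ which satisfies \eqref{eq:vanish} and $f(0)=0$ is additive. So we also obtain \cite[Theorem 4.1*]{Zhou} without its hypothesis on primitive elements.
\end{remark}

\end{document}
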